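\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}

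\title[Spherical bundles and socle filtrations]{The Cohomology of Spherical Vector Bundles on K3 Surfaces via Socle Filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y.~Liu showed that the cohomology of a stable spherical vector bundle on a complex projective K3 surface can be computed from its Mukai vector. We give a short proof, valid for every Picard rank and every polarization. The wall crossing step, which in Liu's work requires primary decomposition on spaces of Kronecker modules, becomes a piecewise linear recursion on integers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Riemann--Roch theorem determines the Euler characteristic of a vector bundle, and Brill--Noether theory asks for the individual cohomology groups. On K3 surfaces, wall crossing for Bridgeland stability conditions has been an effective approach to this question. Bayer used it to reprove Lazarsfeld's Brill--Noether theorem \cite{Bay18}. Feyzbakhsh bounded the number of sections of an object by means of a limiting Harder--Narasimhan polygon \cite{Fey20}. Coskun, Nuer and Yoshioka studied the cohomology of a general stable sheaf \cite{CNY21}.

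For stable spherical bundles, Liu gave an algorithm that finds the exact answer \cite[Theorem 1.1]{Liu22}. Most of the work lies in carrying a rigid object across one wall. For this Liu constructs the stable spherical objects near the wall, and then determines the ideals of certain varieties of extensions by elimination and primary decomposition \cite[Sections 4 and 5]{Liu22}. We replace this step by three short lemmas. We also obtain the finiteness of the walls, with explicit bounds, from a single quadratic identity. The result is Liu's theorem, with the same input and hypotheses, for a simplified algorithm. No result of \cite{Liu22} is used in the proof.

\subsection{Main Theorem}

Throughout, $X$ is a complex projective K3 surface and $H$ is an ample divisor, which need not be generic. We fix an $H$-Gieseker stable vector bundle $E$ whose Mukai vector $v=(r,D,a)$ satisfies
$$v^{2}=-2,\qquad r>0,\qquad d:=D\cdot H>0.$$

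\begin{theorem}\label{main}
Given the lattice $\Pic(X)$, the class $H$ and the vector $v$, Algorithm \ref{global} returns $h^{0}(E)$, $h^{1}(E)$ and $h^{2}(E)$ in finitely many steps.
\end{theorem}

The condition $d>0$ is harmless for a slope stable bundle $E$. If $d<0$, one applies the theorem to $E^{*}$ and uses Serre duality. If $d=0$, then $E=\cO_{X}$ or $h^{0}(E)=h^{2}(E)=0$. So we also recover Liu's two corollaries.

\begin{corollary}
The dimension of every complete linear system $|D|$ on $X$ can be computed from $(\Pic(X),H,D)$. The numbers $h^{i}(E)$ depend only on the isometry class of $(\Pic(X),H,v)$.
\end{corollary}

\subsection{Idea of the Algorithm}

Following Liu, we track the Harder--Narasimhan (HN) filtration of $E$ along a ray of stability conditions. Our ray ends where the central charge of $\cO_{X}$ vanishes, as in \cite[Section 3]{Fey20}. On a wall, each HN factor of $E$ is a rigid object $M$ built from at most two simple spherical objects $S$ and $T$; compare \cite[Section 6]{BM14}. We record $M$ by a word in two letters, which lists the copies of $S$ and $T$ in its successive socles. This is Liu's exhaustive filtration \cite[Definition 5.1]{Liu22}.

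The main observation is the following. Let $U$ be spherical, and let $0\to U^{n}\to M\to Q\to 0$ be exact with $M$ rigid. Then the connecting map $\mathbb{C}^{n}\to\Ext^{1}(Q,U)$ has maximal rank. Indeed, if it has a kernel, then $U$ is a summand of $M$, so $\Ext^{1}(M,U)=0$ and the map is onto. This computes $\hom(M,U)$ from the word of $M$. Spherical twists turn every HN multiplicity, on either side of the wall, into a number of this kind or of the dual kind. At the end of the ray, the same observation with $U=\cO_{X}[1]$ gives $h^{1}(E)$.

The local argument is modelled on the theory of crystals and preprojective algebras. The recursion in Lemma \ref{maxrank} is the analogue for rigid objects of a formula of Kashiwara and Saito for generic modules \cite[Proposition 5.3.1]{KS97}. Lemma \ref{twist} corresponds to the reflection functors of Baumann and Kamnitzer \cite[Section 2.2]{BK12}. The interpretation of HN multiplicities as Lusztig data is due to Baumann, Kamnitzer and Tingley \cite{BKT14}, and Muthiah and Tingley determine such data in affine rank two by crystal operators and reflections \cite{MT14}. Our contribution is to apply these ideas to Liu's problem, where rigidity allows direct proofs. No knowledge of crystals is needed below.

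\section{Preliminaries}\label{prelim}

\subsection{Lattices and the Mukai Pairing}

The Mukai pairing on $\mathbb{Z}\oplus\Pic(X)\oplus\mathbb{Z}$ is
$$(r_{1},D_{1},a_{1})\cdot(r_{2},D_{2},a_{2})=D_{1}\cdot D_{2}-r_{1}a_{2}-r_{2}a_{1}.$$
It is even, and $\chi(F,G)=-v(F)\cdot v(G)$. A class $w$ is \emph{spherical} if $w^{2}=-2$. For $w=(r',D',a')$ we put
$$r(w)=r',\qquad d(w)=D'\cdot H,\qquad \chi(w)=r'+a',$$
and we call $d(w)$ the \emph{degree}. Functions of classes are applied to objects through their Mukai vectors. By the Hodge index theorem, $|x|=\sqrt{-x^{2}}$ is a Euclidean norm on $H^{\perp}\subset\Pic(X)_{\mathbb{R}}$. We write $D'_{\perp}$ for the orthogonal projection of $D'$ to $H^{\perp}$.

\subsection{Bridgeland Stability Conditions}

Let $\cA\subset\mathcal{D}^{b}(X)$ be the tilt of $\operatorname{Coh}(X)$ at slope zero. Its objects are the complexes $F$ with cohomology in degrees $-1$ and $0$, such that $\cH^{-1}(F)$ is torsion free with slope HN factors of degree $\leq 0$, and $\cH^{0}(F)$ modulo torsion has slope HN factors of degree $>0$. The degree is nonnegative on $\cA$, and both $E$ and $\cO_{X}[1]$ lie in $\cA$. By Serre duality,
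$$\chi(F,G)=\hom(F,G)-\ext^{1}(F,G)+\hom(G,F)\qquad\text{for }F,G\in\cA.$$

Let $\beta\in H^{\perp}$ with $|\beta|\leq 1/2$. For $\alpha\geq 1$ and $w=(r',D',a')$, set
$$\theta_{\alpha}(w)=a'-\beta\cdot D'-\alpha r',\qquad \nu_{\alpha}(w)=\theta_{\alpha}(w)/d(w),$$
with $\nu_{\alpha}=+\infty$ in degree zero. Let $\omega$ be the positive multiple of $H$ with $\omega^{2}=2\alpha-|\beta|^{2}$. Bridgeland's central charge is $Z_{\alpha}(w)=e^{\beta+i\omega}\cdot w=-\theta_{\alpha}(w)+i\,\omega\cdot D'$, so phases are ordered by the slope $\nu_{\alpha}$.

\begin{theorem}[\cite{Bri08,BM14}]\label{known}
Suppose that $\theta_{\alpha}(w)<0$ for all $\alpha>1$ and all spherical $w$ with $r(w)>0$ and $d(w)=0$.
\begin{enumerate}
\item The pairs $\sigma_{\alpha}=(Z_{\alpha},\cA)$, $\alpha>1$, form a continuous path of stability conditions in Bridgeland's component $\operatorname{Stab}^{\dagger}(X)$. In particular, HN and Jordan--H\"older filtrations exist.
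\item An object with primitive Mukai vector is $\sigma_{\alpha}$-stable for an open set of $\alpha$.
\item For each $\alpha>1$, every spherical class of positive degree is the class of a $\sigma_{\alpha}$-semistable spherical object of $\cA$.
\end{enumerate}
\end{theorem}

Part (1) is in \cite[Sections 6 and 11]{Bri08}, and part (2) is \cite[Proposition 9.4]{Bri08}. For part (3), \cite[Theorem 2.15]{BM14} gives a stable object in a chamber whose closure contains $\sigma_{\alpha}$, and semistability is a closed condition. By the \emph{stable factors} of an object we mean the Jordan--H\"older factors of its HN factors.

\subsection{Rigid Objects and Spherical Twists}

An object $M\in\cA$ is \emph{rigid} if $\Ext^{1}(M,M)=0$. It is \emph{spherical} if moreover $\Hom(M,M)=\mathbb{C}$.

\begin{lemma}[Mukai's Lemma; {\cite[Lemma 5.2]{Bri08}, \cite[Lemma 2.7]{HMS08}}]\label{mukai}
Let $0\to F\to M\to G\to 0$ be exact in $\cA$, with $\Hom(F,G)=0$. If $M$ is rigid, then so are $F$ and $G$.
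\end{lemma}

In particular, all quotients $M_{l}/M_{k}$ in an HN filtration of a rigid object are rigid. The following consequence is also standard.

\begin{lemma}\label{JH}
Let $\cP\subset\cA$ be a full subcategory that is closed under kernels, cokernels and extensions, and in which every object has finite length. Then the Jordan--H\"older factors of a rigid object $M\in\cP$ are spherical.
\end{lemma}

\begin{proof}
Let $U\subset M$ be simple in $\cP$, and let $M'\subset M$ be the largest subobject whose Jordan--H\"older factors are all isomorphic to $U$. Then $\Hom(M',M/M')=0$, so $M'$ and $M/M'$ are rigid. Thus $\chi(M',M')>0$. The even number $\chi(U,U)=2-\ext^{1}(U,U)$ is therefore positive, and $U$ is spherical. Now apply induction to $M/M'$.
\end{proof}

A spherical object $U$ of class $u$ defines an autoequivalence $\Phi_{U}$ of $\mathcal{D}^{b}(X)$ \cite{ST01}. It satisfies $\Phi_{U}(U)=U[-1]$, and there are exact triangles
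\begin{equation}\label{triangles}
\RHom(U,N)\otimes U\to N\to\Phi_{U}N,\qquad \Phi_{U}^{-1}M\to M\to\RHom(M,U)^{*}\otimes U.
\end{equation}
Both $\Phi_{U}$ and its inverse act on classes by the reflection $\tau_{u}(w)=w+(w\cdot u)u$.

\section{Global Reduction}\label{sectionglobal}

In this section we state the algorithm and prove Theorem \ref{main}, granting two results from Section \ref{sectionlocal}.

Choose $\beta\in H^{\perp}$ such that
\begin{equation}\label{beta}
|\beta|<\frac{1}{2r(1+|D_{\perp}|)},\qquad \beta\cdot\xi\notin\mathbb{Q}\ \text{ for all }0\neq\xi\in\Pic(X)\cap H^{\perp}.
\end{equation}
If $e_{1},\dots,e_{\rho-1}$ is a basis of $\Pic(X)\cap H^{\perp}$, we can take a small rational multiple of $\sum 2^{i/\rho}e_{i}$. All computations below then take place in the real number field $\mathbb{Q}(2^{1/\rho})$. In Picard rank one, $\beta=0$.

\subsection{Finiteness of Harder--Narasimhan Walls}

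Expanding the definitions gives, for every class $w=(r',D',a')$,
\begin{equation}\label{identity}
|D'_{\perp}-r'\beta|^{2}+(2\alpha-|\beta|^{2})\,r'^{2}+2r'\theta_{\alpha}(w)=\frac{d(w)^{2}}{H^{2}}-w^{2}.
\end{equation}
Note that $2\alpha-|\beta|^{2}\geq 7/4$ for $\alpha\geq1$.

\begin{lemma}\label{degreezero}
Let $\alpha\geq 1$.
\begin{enumerate}
\item If $w^{2}\geq-2$, $r(w)>0$ and $d(w)=0$, then $\theta_{\alpha}(w)<0$, unless $\alpha=1$ and $w=(1,0,1)$.
\item If $0\neq F\in\cA$ has degree zero, then $\theta_{\alpha}(F)\geq 0$. Equality holds only if $\alpha=1$ and $F$ is a direct sum of copies of $\cO_{X}[1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\theta_{\alpha}(w)\geq 0$. The right side of \eqref{identity} is at most $2$, so $r'=1$ and $|D'-\beta|\leq|\beta|$. Hence $|D'|\leq 1$, and $D'=0$ because $D'^{2}$ is even. Now $w^{2}\geq-2$ gives $a'\leq 1$, and $\theta_{\alpha}(w)=a'-\alpha\geq0$ forces $a'=\alpha=1$.

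(2) The object $F$ is an iterated extension of skyscraper sheaves, for which $\theta_{\alpha}=1$, and of shifts $G[1]$ of slope stable sheaves of degree zero. Part (1) applies to each $v(G)$. Finally, $v(G)=(1,0,1)$ implies $G=\cO_{X}$, and $\cO_{X}$ is rigid.
\end{proof}

Thus Theorem \ref{known} applies. Put
$$\alpha_{0}=1+d^{2}\bigl(d^{2}+|\nu_{1}(v)|\bigr),\qquad C=d^{3}+|\theta_{\alpha_{0}}(v)|.$$

\begin{lemma}\label{bounds}
For $1<\alpha\leq\alpha_{0}$, every $\sigma_{\alpha}$-stable factor of $E$ has a spherical class $w$ with $0<d(w)\leq d$ and $|\nu_{\alpha}(w)|\leq C$. Moreover, $E$ is $\sigma_{\alpha_{0}}$-stable.
\end{lemma}

\begin{proof}
The stable factors are spherical by Lemmas \ref{mukai} and \ref{JH}. Let $F\subset E$ be a stable subobject of maximal slope, with class $w=(r',D',a')$ and degree $d'$. Taking cohomology sheaves shows that $F$ is a sheaf, and is an extension of a subsheaf $I\subset E$ by $K=\cH^{-1}(E/F)$. So $F$ is a torsion free sheaf in $\cA$, and $r',d'>0$. By \eqref{identity} we have $2r'\theta_{1}(w)\leq d^{2}/2+1/4$, hence $\nu_{\alpha}(w)\leq\nu_{1}(w)<d^{2}$. The classes $w_{i}$ of all the stable factors therefore have positive degree and slope less than $d^{2}$. Since
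$$\sum_{i}d(w_{i})\bigl(d^{2}-\nu_{\alpha}(w_{i})\bigr)=d^{3}-\theta_{\alpha}(v)\leq C,$$
their slopes are at least $-C$. This proves the first claim.

Now let $\alpha=\alpha_{0}$ and suppose that $F\neq E$. We show that $\nu_{\alpha_{0}}(w)<\nu_{\alpha_{0}}(v)$, which contradicts the choice of $F$. Consider the integer
$$n=r'd-rd'=\bigl(r(I)\,d-r\,d(I)\bigr)+\bigl(r(K)\,d-r\,d(K)\bigr).$$
Both summands are nonnegative, and the second is positive unless $K=0$. If $n>0$, then
$$\nu_{\alpha_{0}}(w)-\nu_{\alpha_{0}}(v)=\nu_{1}(w)-\nu_{1}(v)-(\alpha_{0}-1)\frac{n}{dd'}<0.$$
If $n=0$, then $F$ is a proper subsheaf of $E$ with $d'/r'=d/r$. By Gieseker stability, $rw=r'v+(0,\xi,-m)$ with $\xi\in H^{\perp}$ and $m\geq 1$. Squaring and using $r'\leq r$, we get
$$|\xi|^{2}=2r^{2}-2r'^{2}+2r'(\xi\cdot D+rm)\leq 2r|D_{\perp}||\xi|+4r^{2}m.$$
Hence $|\xi|\leq 2r(1+|D_{\perp}|)m$, and $|\beta\cdot\xi|<m$ by \eqref{beta}. So $r\theta_{\alpha_{0}}(w)-r'\theta_{\alpha_{0}}(v)=-m-\beta\cdot\xi<0$. Dividing by $rd'=r'd$ gives the inequality.
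\end{proof}

Define
$$R=\bigl\{w:\ w^{2}=-2,\ \ 0<d(w)\leq d,\ \ |\nu_{\alpha}(w)|\leq C+1\text{ for some }\alpha\in[1,\alpha_{0}]\bigr\}.$$
For such $w=(r',D',a')$ and $\alpha$, the number $\theta=\theta_{\alpha}(w)$ satisfies $|\theta|\leq d\cdot(C+1)$, and \eqref{identity} gives
$$|D'_{\perp}-r'\beta|^{2}+(r'+\theta)^{2}\leq d^{2}+2+\theta^{2}.$$
This bounds $r'$, then $D'$, then $a'$. So $R$ is finite and can be listed.

By \eqref{beta}, a class of rank and degree zero that is killed by $\theta_{\alpha}$ is zero. Hence, for all $\alpha$ and $\mu$,
\begin{equation}\label{injective}
w\mapsto\bigl(r(w),d(w)\bigr)\ \text{ is injective on the lattice }\ \{w:\theta_{\alpha}(w)=\mu\, d(w)\}.
\end{equation}
Distinct elements of $R$ are not proportional. So if two of them have the same slope at some $\alpha$, then their ratios $r(w)/d(w)$ differ, and their slopes agree at no other $\alpha$. Let $\alpha_{1}>\dots>\alpha_{z-1}$ be the finitely many points of $(1,\alpha_{0})$ at which two distinct elements of $R$ have the same slope. Put $\alpha_{z}=1$ and $I_{j}=(\alpha_{j},\alpha_{j-1})$ for $1\leq j\leq z$.

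\begin{proposition}\label{constant}
The $\sigma_{\alpha}$-HN filtration of $E$ is constant on each $I_{j}$. It is trivial on $I_{1}$.
\end{proposition}

\begin{proof}
Let $\alpha\in I_{j}$. The stable factors of a given HN factor have equal slopes and have classes in $R$, so they all have the same class. They remain stable near $\alpha$ by Theorem \ref{known}(2), so the HN factor remains semistable. Thus the filtration is locally constant on $I_{j}$. It is trivial near $\alpha_{0}$ by Lemma \ref{bounds}.
\end{proof}

\subsection{The Simple Objects on a Wall}

Fix $1\leq j\leq z$ and $\mu\in[-C,C]$. Let $\cP_{j}(\mu)$ be the category of all $F\in\cA$ such that
$$\theta_{\alpha_{j}}(F)=\mu\, d(F),\qquad \theta_{\alpha_{j}}(F')\leq\mu\, d(F')\ \text{ for all }F'\subset F.$$
This is semistability in the sense of King \cite{Kin94}, and as usual $\cP_{j}(\mu)$ is closed under kernels, cokernels and extensions. For $j<z$, its nonzero objects are the $\sigma_{\alpha_{j}}$-semistable objects of slope $\mu$. For $j=z$, Lemma \ref{degreezero} shows that its objects of degree zero are exactly the sums of copies of $\cO_{X}[1]$.

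All objects of $\cP_{j}(\mu)$ have finite length. Indeed, in an infinite strictly monotone chain of subobjects the degree would be eventually constant. Some fixed object would then have subobjects, or quotients, $\cO_{X}[1]^{n}$ with $n$ unbounded. This is impossible because Hom spaces are finite dimensional.

Let $\Delta_{j}(\mu)$ consist of all $w\in R$ with $\nu_{\alpha_{j}}(w)=\mu$, together with $v(\cO_{X}[1])=(-1,0,-1)$ if $j=z$. We give the last class the ratio $r(w)/d(w)=-\infty$. By \eqref{injective}, $\Delta_{j}(\mu)$ lies in a plane, and its elements have distinct ratios.

\begin{proposition}\label{simples}
Suppose that $\Delta=\Delta_{j}(\mu)$ is nonempty. Let $s$ and $t$ be its elements with the largest and the smallest ratio $r(w)/d(w)$. Then $s$ and $t$ are the classes of simple spherical objects $S$ and $T$ of $\cP=\cP_{j}(\mu)$. Every Jordan--H\"older factor of a rigid object of $\cP$ of degree at most $d$ is isomorphic to $S$ or $T$. If $j=z$, then $T=\cO_{X}[1]$.
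\end{proposition}

\begin{proof}
By Lemmas \ref{JH} and \ref{degreezero}, these Jordan--H\"older factors have classes in $\Delta$.

We claim that every $w\in\Delta$ is the class of a rigid object of $\cP$. We may assume that $w\in R$. Choose an interval $J=(\alpha_{j},\alpha')\subset I_{j}$ on which $|\nu_{\alpha}(w)|\leq C+1$. By Theorem \ref{known}(3), some spherical $A\in\cA$ of class $w$ is semistable at a point of $J$. At any point of $J$ where $A$ is semistable, its stable factors have classes in $R$ with the same slope as $w$. These classes must equal $w$, so $A$ is stable there. The set where $A$ is semistable is thus both open and closed in $J$, and so it is all of $J$. Letting $\alpha\to\alpha_{j}$ gives $A\in\cP$.

Consequently, each element of $\Delta$ is a sum of elements of $\Delta$ that are classes of simple spherical objects. The extremal elements $s$ and $t$ must themselves be classes of such objects $S$ and $T$. Let $U\in\cP$ be simple with class $u\in\Delta$, and write $u=ps+qt$ with real $p,q\geq 0$. If $U$ were isomorphic to neither $S$ nor $T$, then
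$$-2=u^{2}=p\,\ext^{1}(U,S)+q\,\ext^{1}(U,T)\geq 0,$$
which is absurd. The last assertion follows from Lemma \ref{degreezero}(2).
\end{proof}

\subsection{Global Reduction}

The algorithm works with two kinds of numerical data, words and types.

\begin{definition}
Let $0=M_{0}\subset\dots\subset M_{l}=M$ be a filtration in $\cA$ with $M_{k}/M_{k-1}\cong U_{k}^{n_{k}}$, where $U_{k}\in\cA$ is spherical of class $u_{k}$ and $n_{k}\geq 0$. We call it a \emph{socle filtration} if $\Hom(U_{k},M/M_{k})=0$ for all $k$, and a \emph{head filtration} if $\Hom(M_{k-1},U_{k})=0$ for all $k$. The formal expression $u_{1}^{n_{1}}\cdots u_{l}^{n_{l}}$ is then called a \emph{socle word}, respectively a \emph{head word}, of $M$.
\end{definition}

\begin{notation}\label{setting}
Let $\cP$ be as in Lemma \ref{JH}, and let $S,T$ be simple spherical objects of $\cP$ with linearly independent classes $s,t$. Put $g=s\cdot t=\ext^{1}(S,T)\geq0$. Let $\cC\subset\cP$ be the abelian category of objects whose Jordan--H\"older factors are among $S$ and $T$. Words of objects of $\cC$ are always taken with $U_{k}\in\{S,T\}$.

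For $U\in\{S,T\}$ and $0\neq M\in\cC$, let $\lambda_{U}(M)\in[0,1]$ be the proportion of the Jordan--H\"older factors of $M$ that are isomorphic to $U$. This is a slope function on $\cC$. The \emph{$U$-type} of $M$ is the list of classes of its HN factors with respect to $\lambda_{U}$.
\end{notation}

In Section \ref{sectionlocal} we prove the following.

\begin{proposition}[Local reduction]\label{localprop}
Let $M\in\cC$ be rigid. Given $g$, each of the following can be computed from any other: the $S$-type of $M$, the $T$-type of $M$, a socle word of $M$.
\end{proposition}

\begin{algorithm}[Global reduction]\label{global}
Choose $\beta$ as in \eqref{beta}, and compute $R$ and $\alpha_{1},\dots,\alpha_{z}$. Start with the one-term list $(v)$. For $j=1,\dots,z$, do the following.
\begin{enumerate}
\item Cut the list into maximal strings of consecutive classes with a common slope $\mu$ at $\alpha_{j}$. For each string, find the extremal elements $s,t$ of $\Delta_{j}(\mu)$.
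\item If $j<z$, regard each string with $s\neq t$ as a $T$-type, and replace it by the corresponding $S$-type. Leave the other strings unchanged.
\item If $j=z$, regard each string as a $T$-type, and replace it by a socle word. Concatenate these words, in order, to a word $u_{1}^{n_{1}}\cdots u_{l}^{n_{l}}$.
\end{enumerate}
Return
\begin{equation}\label{output}
h^{1}(E)=\max\Bigl(\{0\}\cup\Bigl\{n_{k}-\sum_{i>k}n_{i}\,\chi(u_{i})\ :\ u_{k}=(-1,0,-1)\Bigr\}\Bigr),
\end{equation}
together with $h^{0}(E)=r+a+h^{1}(E)$ and $h^{2}(E)=0$.
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{main}]
We show by induction that at the start of step $j$, the list consists of the classes of the HN factors of $E$ on $I_{j}$. For $j=1$ this is Proposition \ref{constant}.

Letting $\alpha\to\alpha_{j}$, we see that each HN factor on $I_{j}$ lies in some $\cP_{j}(\mu)$ with $|\mu|\leq C$, and that the limiting slopes $\mu$ weakly decrease. Merge the factors with equal $\mu$. This gives a filtration of $E$ with rigid factors
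$$F_{i}\in\cP_{j}(\mu_{i}),\qquad \mu_{1}>\mu_{2}>\cdots,$$
one for each string. If $j<z$, it is the $\sigma_{\alpha_{j}}$-HN filtration, so it is also obtained by merging the HN factors on $I_{j+1}$.

Fix $i$, and apply Proposition \ref{simples} with $\mu=\mu_{i}$. If $s=t$, then $j<z$, and $F_{i}$ is a single HN factor on both sides of $\alpha_{j}$. Otherwise $F_{i}$, and the HN factors merged into it, lie in the category $\cC$ of Notation \ref{setting}. For $0\neq M\in\cC$ and $1<\alpha\neq\alpha_{j}$ we have
$$\nu_{\alpha}(M)=\mu_{i}-(\alpha-\alpha_{j})\,r(M)/d(M),$$
and $r(M)/d(M)$ is a strictly decreasing function of $\lambda_{T}(M)$. Hence $\nu_{\alpha}$ orders the objects of $\cC$ as $\lambda_{T}$ does when $\alpha>\alpha_{j}$, and as $\lambda_{S}$ does when $\alpha<\alpha_{j}$. So the string of $F_{i}$ on $I_{j}$ is its $T$-type, and for $j<z$ its string on $I_{j+1}$ is its $S$-type. By Proposition \ref{localprop}, steps (2) and (3) can be carried out, and the induction is complete.

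Now let $j=z$. Each $F_{i}$ has a socle filtration whose factors are sums of copies of $T=\cO_{X}[1]$ or of another simple object $S_{i}$ of $\cP_{z}(\mu_{i})$. In particular $\Hom(S_{i},T)=0$. No $F_{i}$ has a nonzero subobject of degree zero, since its HN factors on $I_{z}$ have finite slope. Thus $\Hom(T,F_{i})=0$ for all $i$. Also $\Hom(S_{i},F_{i'})=0$ for $i<i'$, because the image $I$ of such a map satisfies $\mu_{i}\,d(I)\leq\theta_{1}(I)\leq\mu_{i'}\,d(I)$ and so has degree zero.

It follows that the socle filtrations of the $F_{i}$ combine to a socle filtration of $E$, whose word is the one in step (3). Lemma \ref{maxrank} below, with $U=\cO_{X}[1]$, shows that $\hom(E,\cO_{X}[1])$ is the right side of \eqref{output}. By Serre duality this number is $h^{1}(E)$. Finally, $h^{2}(E)=\hom(E,\cO_{X})=0$ by stability, and $\chi(E)=r+a$.
\end{proof}

\section{Local Reduction}\label{sectionlocal}

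The proofs in this section use only Section \ref{prelim} and the definitions of words and types.

\subsection{Socle Filtrations}

\begin{lemma}\label{maxrank}
Let $M\in\cA$ be rigid, with a socle filtration $(M_{k})$ whose factors are $U_{k}^{n_{k}}$ for $1\leq k\leq l$. Let $U\in\cA$ be spherical, and suppose that $\Hom(U_{k},U)=0$ whenever $U_{k}\not\cong U$. Then the numbers $h_{k}=\hom(M/M_{k},U)$ satisfy $h_{l}=0$ and
$$h_{k-1}=\begin{cases}
\max\bigl\{h_{k},\ n_{k}+\chi(M/M_{k},U)\bigr\} & \text{if } U_{k}\cong U,\\
h_{k} & \text{otherwise.}
\end{cases}$$
\end{lemma}

\begin{proof}
Put $Q_{k}=M/M_{k}$. By Mukai's Lemma, applied successively to the sequences $0\to U_{k}^{n_{k}}\to Q_{k-1}\to Q_{k}\to 0$, every $Q_{k}$ is rigid. Apply $\Hom(-,U)$ to these sequences. The second case is immediate. In the first case we obtain
$$0\to\Hom(Q_{k},U)\to\Hom(Q_{k-1},U)\to\mathbb{C}^{n_{k}}\xrightarrow{\ \delta\ }\Ext^{1}(Q_{k},U)\to\Ext^{1}(Q_{k-1},U).$$
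If $\delta$ is not injective, then some map $Q_{k-1}\to U$ restricts to an isomorphism on a copy of $U$. Then $U$ is a direct summand of the rigid object $Q_{k-1}$, so the last group vanishes and $\delta$ is surjective. Thus $\delta$ has maximal rank, and
$$h_{k-1}=h_{k}+\max\{0,\ n_{k}-\ext^{1}(Q_{k},U)\}.$$
Since $\Hom(U,Q_{k})=0$, we have $h_{k}-\ext^{1}(Q_{k},U)=\chi(Q_{k},U)$.
\end{proof}

From now on we work in the category $\cC$ of Notation \ref{setting}. We write $\{U,U'\}=\{S,T\}$, with classes $u,u'$. For $M\in\cC$, let $\soc_{U}M$ be the largest subobject that is a sum of copies of $U$. Let $\rad_{U}M$ be the smallest subobject whose quotient is such a sum. Since $U$ is simple,
$$\soc_{U}M=\Hom(U,M)\otimes U,\qquad M/\rad_{U}M=\Hom(M,U)^{*}\otimes U.$$
Since $\Ext^{1}(U,U)=0$, we have $\Hom(U,M/\soc_{U}M)=0$ and $\Hom(\rad_{U}M,U)=0$. By Mukai's Lemma, $M/\soc_{U}M$ and $\rad_{U}M$ are rigid when $M$ is.

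\begin{lemma}\label{words}
Let $M\in\cC$ be rigid. From a word of $M$ of either kind, one can compute words of both kinds for $M$, $\rad_{U}M$ and $M/\soc_{U}M$. Conversely, from $v(M)$ and a word of $\rad_{U}M$ or of $M/\soc_{U}M$, one can compute a word of $M$.
\end{lemma}

\begin{proof}
Take a socle filtration $(M_{k})$ of $M$, and compute the numbers $h_{k}$ by Lemma \ref{maxrank}. Put $M'=\rad_{U}M$ and $M'_{k}=M'\cap M_{k}$. The image $M'/M'_{k}$ of $M'$ in $M/M_{k}$ has no nonzero map to $U$, and the quotient by it is a sum of copies of $U$. Therefore $M'/M'_{k}=\rad_{U}(M/M_{k})$. This object has class $v(M/M_{k})-h_{k}u$, and it receives no nonzero map from $U_{k}$. Also $M'_{k}/M'_{k-1}$ embeds in $U_{k}^{n_{k}}$. So $(M'_{k})$ is a socle filtration of $\rad_{U}M$, and its exponents are
\begin{equation}\label{exponents}
n'_{k}=n_{k}-(h_{k-1}-h_{k}).
\end{equation}

Iterating, we find the classes of all terms of the chain
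$$M\supset\rad_{S}M\supset\rad_{T}\rad_{S}M\supset\cdots.$$
The chain reaches zero, because every nonzero object of $\cC$ maps onto $S$ or $T$. It is a head filtration, so we have computed a head word of $M$.

The same arguments with all arrows reversed, including Lemma \ref{maxrank}, take a head word of $M$ to a head word of $M/\soc_{U}M$ and to a socle word of $M$. This proves the first claim. For the converse, append a power of $u$ to a head word of $\rad_{U}M$, or prepend one to a socle word of $M/\soc_{U}M$. The exponent is determined by $v(M)$.
\end{proof}

In particular, a word of a rigid object $M$ determines $\hom(U,M)$ and $\hom(M,U)$, and we no longer need to distinguish the two kinds of words.

\subsection{Relation to the Harder--Narasimhan Filtration}

The objects with $\lambda_{U}=1$ are the sums of copies of $U$, and those with $\lambda_{U}=0$ are the sums of copies of $U'$. Hence $\soc_{U}M$ and $M/\rad_{U'}M$, when nonzero, are the $\lambda_{U}$-HN factors of $M$ of slopes $1$ and $0$. Put
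$$U^{\perp}=\{M\in\cC:\Hom(U,M)=0\},\qquad {}^{\perp}U=\{N\in\cC:\Hom(N,U)=0\}.$$
It follows that the $\lambda_{U}$-HN factors of an object of $U^{\perp}$ lie in $U^{\perp}$, and that the $\lambda_{U'}$-HN factors of an object of ${}^{\perp}U$ lie in ${}^{\perp}U$.

\begin{lemma}\label{twist}
The twist $\Phi_{U}$ restricts to an equivalence ${}^{\perp}U\to U^{\perp}$. For $N\in{}^{\perp}U$ and $M=\Phi_{U}N$, the following hold.
\begin{enumerate}
\item There is an isomorphism $N/\soc_{U}N\cong\rad_{U}M$. If $N$ is rigid, words of $N$ and of $M$ can be computed from each other.
\item The $U$-type of $M$ is obtained by applying $\tau_{u}$ to each entry of the $U'$-type of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N\in{}^{\perp}U$. Then $\Ext^{2}(U,N)=0$ by Serre duality, and the evaluation map $\Hom(U,N)\otimes U\to N$ is injective. The cohomology sequence of \eqref{triangles} with respect to $\cA$ therefore shows that $M$ lies in $\cA$ and fits in an exact sequence
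$$0\to N/\soc_{U}N\to M\to\Ext^{1}(U,N)\otimes U\to 0.$$
So $M\in\cC$, and $\Hom(U,M)=\Hom(U[1],N)=0$. Dually, $\Phi_{U}^{-1}$ maps $U^{\perp}$ into ${}^{\perp}U$. The first term of the sequence has no nonzero map to $U$, so it equals $\rad_{U}M$. As $v(M)=\tau_{u}v(N)$, part (1) follows from Lemma \ref{words}.

The equivalence and its inverse preserve short exact sequences, since these are exact triangles. The reflection $\tau_{u}$ reverses the orientation of the plane spanned by $s$ and $t$. So for nonzero $A,B\in{}^{\perp}U$,
$$\lambda_{U'}(A)>\lambda_{U'}(B)\iff\lambda_{U}(\Phi_{U}A)>\lambda_{U}(\Phi_{U}B).$$
If $A\in{}^{\perp}U$ is $\lambda_{U'}$-semistable, then $\Phi_{U}A$ is $\lambda_{U}$-semistable. Otherwise its HN filtration, whose factors lie in $U^{\perp}$, would be carried by $\Phi_{U}^{-1}$ to a filtration that destabilizes $A$. Hence $\Phi_{U}$ takes the $\lambda_{U'}$-HN filtration of $N$ to the $\lambda_{U}$-HN filtration of $M$.
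\end{proof}

\subsection{Local Reduction}

A \emph{root} is a spherical class $w=ps+qt$ with $p,q\in\mathbb{Z}_{\geq 0}$. Its \emph{length} is $p+q$. By Lemmas \ref{mukai} and \ref{JH}, each entry in a type of a rigid object has the form $mw$, where $w$ is a root and $m$ is a positive integer. We say that $w$ \emph{occurs} with \emph{multiplicity} $m$. A type is determined by its multiplicities, since its entries are ordered by slope.

Every root $w\neq s,t$ is taken to a shorter root by $\tau_{s}$ or $\tau_{t}$. Indeed, $w^{2}<0$ gives $u\in\{s,t\}$ with $w\cdot u<0$. Then $\tau_{u}$ lowers one coordinate of $w$ and fixes the other, which is positive. The lowered coordinate stays nonnegative, because $p^{2}+q^{2}-gpq=1$ has no integer solution with $pq<0$.

Consider the following moves on pairs $(M,U)$, where $M\in\cC$ is rigid and $U\in\{S,T\}$. The \emph{type} of the pair is the $U$-type of $M$.
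\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{clll}
 & new pair & allowed & effect on the type\\ \hline
(a) & $(M/\soc_{U}M,\ U)$ & always & delete the multiple of $u$\\
(b) & $(\rad_{U'}M,\ U)$ & always & delete the multiple of $u'$\\
(c) & $(\Phi_{U}^{-1}M,\ U')$ & if $u$ does not occur & apply $\tau_{u}$\\
(d) & $(\Phi_{U'}M,\ U')$ & if $u'$ does not occur & apply $\tau_{u'}$
\end{tabular}
\end{center}
The last column comes from the previous subsection. All four moves preserve rigidity. By Lemmas \ref{words} and \ref{twist}(1), each move can be performed on words, and can be undone on words when $v(M)$ is known.

\begin{algorithm}[Local reduction]\label{local}
\emph{From a type to a word.} If $u$ or $u'$ occurs in the type, delete it by (a) or (b). Otherwise apply a move (c) or (d) that shortens a shortest occurring root. Repeat until the type is empty. Then start from the empty word, and undo the moves in reverse order.

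\emph{From a word to a type.} For each root $w$ whose length is at most the length of $M$, find its multiplicity as follows. If $w=u$, it is $\hom(U,M)$. If $w=u'$, it is $\hom(M,U')$. Otherwise apply (a), then (b), and then a move (c) or (d) whose reflection shortens $w$. Replace $w$ by its reflection, and repeat with the new pair.
\end{algorithm}

\begin{proof}[Proof of Proposition \ref{localprop}]
In the first procedure, each move either lowers the number of entries, or keeps this number and lowers the minimal length of an occurring root. So we reach the zero object. The classes of all intermediate objects are known from their types, so the moves can be undone on words.

In the second procedure there are finitely many roots to consider. Each round preserves the required multiplicity and shortens $w$. So we reach $w\in\{s,t\}$, where Lemma \ref{words} gives the answer.

Both procedures apply to $U=S$ and to $U=T$, which proves the proposition.
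\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Examples}

Let $\Pic(X)=\mathbb{Z}H$ with $H^{2}=2$. Put $s=(5,2H,1)$ and $t=(-1,0,-1)$, so that $g=6$. We abbreviate $ps+qt$ to $[p,q]$. Then $\tau_{s}[p,q]=[6q-p,q]$ and $\tau_{t}[p,q]=[p,6p-q]$.

\begin{example}[A local reduction]
Let $M$ be the rigid object of $T$-type $(155\,t,[6,35])$ from \cite[Example 5.24]{Liu22}. Algorithm \ref{local} gives the socle word $t^{155}s^{6}t^{35}$. By Lemma \ref{maxrank},
$$\hom(M,T)=\max\{35,\ 155+70-36\}=189.$$
By \eqref{exponents}, $\rad_{T}M$ has socle word $ts^{6}$. It lies in $S^{\perp}$, and $\Phi_{S}^{-1}$ takes it to $T$. So the $S$-type of $M$ is $([6,1],189\,t)$, in agreement with Liu's computation.
\end{example}

\begin{example}[Two adjacent roots]\label{adjacent}
Let $M$ be rigid of $T$-type $(n[6,35],[35,204])$. The moves (c), (c), (a), (c) produce the types
$$(n[6,1],[35,6]),\qquad(n[0,1],[1,6]),\qquad([1,6]),\qquad([1,0]).$$
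Undoing them, starting from the word $s$, gives the head words
$$st^{6},\qquad st^{n+6},\qquad t^{n+6}s^{6n+35},\qquad s^{6n+35}t^{35n+204}.$$
The last one is also a socle word, and $h^{1}(M)=35n+204$.

For $n=23115$ this object appears in \cite[Example 9.3]{Liu22}. We obtain $h^{1}=809229$, whereas the value stated there is $809223$. The shortcut used in that example assumes a nonzero $\Ext^{1}$ between the two HN factors, and here this group vanishes.
\end{example}

\begin{example}[A bundle outside Liu's simplified cases]
Let
$$v=(42687466,\ 66760513H,\ 104409245),\qquad n=139959.$$
The walls for this bundle are listed in \cite[Example 9.4]{Liu22}, where its cohomology is left uncomputed. According to that list, the HN factors on $I_{z}$ have classes
$$155n\,(2,3H,5),\qquad n[6,35],\qquad[35,204].$$
At $\alpha=1$ they form two strings. The first has socle word $s_{1}^{465n}t^{155n}$, where $s_{1}=(1,H,2)$. The second is treated in Example \ref{adjacent}. So $E$ has socle word
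$$s_{1}^{465n}\,t^{155n}\,s^{6n+35}\,t^{35n+204}.$$
Formula \eqref{output} gives
$$h^{1}(E)=\max\{35n+204,\ 189n+198\}=26452449,\qquad h^{0}(E)=173549160.$$
\end{example}

\end{document}
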